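\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bo}{\dot{B}^0_{\infty,1}}
\newcommand{\Bi}{B^1_{\infty,1}}
\newcommand{\bO}{\bar{\Omega}}
\newcommand{\bV}{\bar{V}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\begin{document}
\title{Direct proofs of the absence of asymptotically self-similar
blow-up in the Euler and the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of Chae's theorems excluding asymptotically
self-similar singularities for the 3D Euler and the 3D Navier-Stokes
equations. The only results on these equations that we quote are those
of the local well-posedness theory. For the Euler equations we compare
the volumes of vorticity level sets at two times, and no equation for
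the profile is needed. For the Navier-Stokes equations the profile
vanishes by a maximum principle with the barrier $|y|^2$, and local
regularity follows from one decay inequality for the scaled energy.
\end{abstract}

\section{Introduction}

A natural way for a smooth incompressible flow to become singular is to
concentrate according to the scaling of the equations. Leray
(\cite{ler}) proposed this scenario for the Navier-Stokes equations, and
profiles in $L^p(\R^3)$, $3\le p<\infty$, were excluded in
\cite{nec,tsa}. For the Euler equations, profiles with rapidly decaying
vorticity were excluded in \cite{cha1} (see also \cite{shv}). One can
also ask whether a solution may approach a self-similar profile only in
the limit, as the singular time is reached. After the work of Hou and Li
(\cite{hou}), Chae answered this negatively for both systems in Theorems
1.2, 1.4 and 1.5 of \cite{cha}. In this paper we reprove all three
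theorems at full strength.

The proofs in \cite{cha} derive a stationary system for the profile,
apply the Liouville theorems of \cite{cha1,nec,tsa}, and finish with a
regularity criterion. For the localized Navier-Stokes theorem this is a
criterion of Gustafson, Kang and Tsai (see \cite{gus}), which rests in
turn on the theorem of Caffarelli, Kohn and Nirenberg (\cite{caf}). The
extension to weak Lebesgue profiles by Chae and Wolf (\cite{wol}) also
depends on $\varepsilon$-regularity theory for suitable weak solutions.
Pineau and Vicol (\cite{pin}) have a different proof of the
Navier-Stokes Liouville theorem, for profiles which are $O(1/|y|)$.

We use none of these results. For the Euler equations the stationary
system and its Liouville theorem drop out of the argument. For the
Navier-Stokes equations we need no decay or growth estimates for the
stationary system and no theory of suitable weak solutions, and all
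exponents are treated together. The two subsections below contain the
local theory that we quote, the theorems, and the sources of the ideas
that we borrow.

\subsection{The Euler Equations}

We write $v$ for the velocity, $\pi$ for the pressure and
$\omega=\curl v$ for the vorticity, and consider in $\R^3$
\[
\mathrm{(E)}\qquad v_t+(v\cdot\nabla)v=-\nabla\pi,\qquad \dv v=0 .
\]
Let $\Delta_j$, $j\in\mathbb Z$, be the homogeneous dyadic blocks, and
set
\[
\|f\|_{\dot B^s_{\infty,1}}=\sum_{j}2^{sj}\|\Delta_jf\|_{L^\infty},
\qquad
\|f\|_{\Bi}=\|f\|_{L^\infty}+\|f\|_{\dot B^1_{\infty,1}} .
\]
A dilation $f\mapsto f(\lambda\,\cdot)$ changes the $\Bo$ norm by at
most an absolute factor. If $v\in\Bi$ is divergence free, then
$\nabla v=\sum_j\Delta_j\nabla v$ uniformly, and the Bernstein
inequalities give
\begin{equation}\label{besov}
\|\nabla v\|_{L^\infty}\le C\|v\|_{\dot B^1_{\infty,1}}
\simeq\|\omega\|_{\Bo}.
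\end{equation}
We quote the local existence theorem (\cite{pak}; see also
\cite[Theorem 7.1]{bah}).
\begin{itemize}
\item[(L0)] There is $c>0$ such that every divergence free
$v_0\in\Bi$ generates a solution of (E) in $C([0,S];\Bi)$ whenever
$S\|v_0\|_{\Bi}\le c$. Solutions in this class are unique.
\end{itemize}
As usual in this theory, the pressure is the one given by the Leray
projection $\mathbb P$, so that $v_t+\mathbb P\dv(v\otimes v)=0$. This
convention is implicit in \cite{cha} as well. Without it every spatially
constant field $v(t)$ would be a solution, and no continuation theorem
could hold.

\begin{theorem}\label{thE}
Let $v\in C([0,T);\Bi(\R^3))$ be a classical solution of (E). Let
$\alpha>-1$ and $p_1>0$, and let $\bO$ be a continuous vector field
which lies in $L^q(\R^3)$ for every $q\in(0,p_1)$. If
\begin{equation}\label{hypE}
\lim_{t\nearrow T}\,(T-t)\left\|\omega(\cdot,t)-\frac1{T-t}\,
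\bO\left(\frac{\cdot}{(T-t)^{\frac1{\alpha+1}}}\right)\right\|_{\Bo}=0,
\end{equation}
then $\bO=0$, and $v$ extends to a solution in
$C([0,T+\delta);\Bi(\R^3))$ with $\delta>0$.
\end{theorem}

\noindent\textsf{Remark 1.1} This is Theorem 1.2 of \cite{cha}, where
$\bO$ is also assumed to be the curl of a $C^1$ field. The idea that
expansion of volume outweighs vortex stretching in $L^q$ for small $q$
comes from \cite{cha1}. It cannot be applied to $\omega$ directly, since
$\omega(t)$ need not lie in $L^q$, and uniform convergence does not
control $L^q$ norms. Our observation is that level sets do behave well
under uniform convergence, so the flow of $v$ itself can be used.

\subsection{The Navier-Stokes Equations}

We next consider in $\R^3$
\[
\mathrm{(NS)}\qquad v_t+(v\cdot\nabla)v=-\nabla\pi+\Delta v,\qquad
\dv v=0 .
\]
Let $p\in[3,\infty)$. An {\it $L^p$ solution} on a time interval $I$ is
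a divergence free $v\in C(I;L^p(\R^3))$ which satisfies (NS) when tested
against smooth, compactly supported, divergence free fields. Classical
solutions in $C(I;L^p(\R^3))$ are of this kind. We quote the standard
local theory (\cite{fab,kat,lem}; uniqueness for $p=3$ is from
\cite{fur}).
\begin{itemize}
\item[(L1)] There is $\eta=\eta(p)>0$ such that every divergence free
$v_0$ with $S^{\frac{p-3}{2p}}\|v_0\|_{L^p}\le\eta$ generates an $L^p$
solution on $[0,S]$.
\item[(L2)] An $L^p$ solution on $[0,S]$ is determined by $v(0)$. For
$t>0$ it is a smooth solution of (NS) with
$\pi=\mathcal R_i\mathcal R_j(v_iv_j)$, where $\mathcal R_i$ are the
Riesz transforms. The functions $v,\nabla v,\pi$ are bounded on
$\R^3\times[\varepsilon,S]$ for each $\varepsilon>0$. If $v(0)$ is
bounded, then $v$ is bounded on $\R^3\times[0,S]$.
\item[(L3)] An $L^p$ solution satisfies, for $t_1<t$,
\[
v(t)=e^{(t-t_1)\Delta}v(t_1)-\int_{t_1}^tK(t-s)*(v\otimes v)(s)\,ds ,
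\]
where the kernel $K(\cdot,t)$ of $e^{t\Delta}\mathbb P\dv$ obeys
$|\partial_t^j\nabla^kK(x,t)|\le C_{jk}(|x|+\sqrt t\,)^{-4-k-2j}$.
\end{itemize}

In the next two theorems $p\in[3,\infty)$, $\bV\in L^p(\R^3)$, and
$v\in C([0,T);L^p(\R^3))$ is a classical solution of (NS). The open ball
with center $z$ and radius $r$ is denoted by $B(z,r)$.

\begin{theorem}\label{thG}
If
\begin{equation}\label{hypG}
\lim_{t\nearrow T}\,(T-t)^{\frac{p-3}{2p}}\left\|v(\cdot,t)-
\frac1{\sqrt{T-t}}\bV\left(\frac{\cdot}{\sqrt{T-t}}\right)
\right\|_{L^p}=0,
\end{equation}
then $\bV=0$, and $v$ extends to a solution in
$C([0,T+\delta);L^p(\R^3))$ with $\delta>0$.
\end{theorem}

\begin{theorem}\label{thL}
If for some $z\in\R^3$, $q\in[2,\infty)$ and $R>0$
\begin{equation}\label{hypL}
\lim_{t\nearrow T}(T-t)^{\frac{q-3}{2q}}\sup_{t<\tau<T}
\left\|v(\cdot,\tau)-\tfrac1{\sqrt{T-\tau}}
\bV\Big(\tfrac{\cdot\,-z}{\sqrt{T-\tau}}\Big)
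\right\|_{L^q(B(z,R\sqrt{T-t}))}=0,
\end{equation}
then $\bV=0$, and $v$ is H\"older continuous in space and time near
$(z,T)$, up to $t=T$.
\end{theorem}

\noindent\textsf{Remark 1.2} These are Theorems 1.4 and 1.5 of
\cite{cha}; the first is due to \cite{hou} for $p>3$. When $q<3$,
condition (\ref{hypL}) is assumed in \cite{cha} for every $R$. By
scaling, one $R$ is enough.

\medskip
\noindent\textsf{Remark 1.3} The maximum principle for the head pressure
in Lemma \ref{liou} is the idea of \cite{nec}, and its use for a head
pressure that grows at infinity is from \cite{tsa}. The proof is short
because (L2) makes the profile and its pressure bounded. In \cite{zha}
the profile is likewise bounded by viewing it as a time slice of a
solution, there through an $\varepsilon$-regularity theorem.

\medskip
\noindent\textsf{Remark 1.4} It is known that small scaled kinetic
energy implies regularity (\cite{gus,ser}). The proof in \cite{gus} uses
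an iteration to reach the hypothesis of the criterion of \cite{caf},
which needs a separate proof. Here Lemma \ref{decay} serves for both
stages. We measure the pressure in $L^{4/3}_tL^2_x$. Then its estimate
needs only Plancherel's theorem, and the resulting decay is fast enough
to give H\"older continuity from (L3) with no bootstrap. The backward
heat kernel as a test function is from \cite{caf}, and the route to
regularity through Morrey bounds and heat potentials follows
\cite{ole,kuk}. The splitting in Lemma \ref{split} is Calder\'on's
(\cite{cal}).

\section{Proofs for the Euler equations}

\noindent{\bf Proof of Theorem \ref{thE}} Put $\beta=1/(\alpha+1)>0$ and
\[
\Omega(y,t)=(T-t)\,\omega\big((T-t)^\beta y,t\big).
\]
Condition (\ref{hypE}) says that $\|\Omega(t)-\bO\|_{\Bo}\to0$. In
particular $\|\Omega(t)\|_{\Bo}$ stays bounded as $t\nearrow T$. By
(\ref{besov}) there is $M>0$ such that, for $t$ near $T$,\footnote{No
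polynomial ambiguity arises. Indeed, $\Omega(t)$ converges uniformly to
the bounded function $\sum_j\Delta_j\bO$, which differs from $\bO$ by a
polynomial. The polynomial is constant because $\bO\in L^q$. So $\bO$ is
bounded, hence integrable, hence equal to $\sum_j\Delta_j\bO$.}
\begin{equation}\label{typeI}
\|\nabla v(t)\|_{L^\infty}\le\frac M{T-t},\qquad\mbox{and}\qquad
\lim_{t\nearrow T}\|\Omega(t)-\bO\|_{L^\infty}=0 .
\end{equation}

Let $t'=(t+T)/2$, and let $X$ be the flow map of $v$ from time $t$ to
time $t'$. It is a volume preserving $C^1$ diffeomorphism. Along
trajectories $\frac d{dt}\omega=(\omega\cdot\nabla)v$, so (\ref{typeI})
gives $|\omega(X(x),t')|\ge2^{-M}|\omega(x,t)|$. Therefore the
diffeomorphism
\[
\Phi(y)=(T-t')^{-\beta}X\big((T-t)^\beta y\big)
\]
multiplies volumes by $8^\beta$ and satisfies
\[
|\Omega(\Phi(y),t')|\ge4\kappa\,|\Omega(y,t)|,\qquad\kappa=2^{-M-3}.
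\]
Given $\lambda>0$, take $t$ so close to $T$ that $\Omega(t)$ and
$\Omega(t')$ are uniformly within $\kappa\lambda$ of $\bO$. If
$|\bO(y)|>\lambda$, then $|\Omega(y,t)|>\lambda/2$, so
$|\Omega(\Phi(y),t')|>2\kappa\lambda$, and so
$|\bO(\Phi(y))|>\kappa\lambda$. Consequently
\[
8^\beta\,\big|\{|\bO|>\lambda\}\big|\le
\big|\{|\bO|>\kappa\lambda\}\big|\qquad\mbox{for all }\lambda>0 .
\]
Multiplying by $q\lambda^{q-1}$ and integrating in $\lambda$, we obtain
\[
8^\beta\int_{\R^3}|\bO|^q\,dy\le\kappa^{-q}\int_{\R^3}|\bO|^q\,dy .
\]
For small $q>0$ the integral is finite and $\kappa^{-q}<8^\beta$. Hence
$\bO=0$.

Now (\ref{hypE}) reads $(T-t)\|\omega(t)\|_{\Bo}\to0$. For every $\mu>0$
the field $v^\mu(x,t)=\mu^{-1}v(\mu x,t)$ solves (E) on $[0,T)$, and
\[
(T-t)\|v^\mu(t)\|_{\Bi}\le\mu^{-1}(T-t)\|v(t)\|_{L^\infty}
+C(T-t)\|\omega(t)\|_{\Bo}.
\]
Choose first $t$ near $T$ and then $\mu$ large, so that the right side
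is at most $c/2$. By (L0) with $S=2(T-t)$, the solution $v^\mu$
continues beyond $T$, and so does $v$. $\square$

\section{Proofs for the Navier-Stokes equations}

For $t<0$ and $r>0$ we set
\[
u(x,t)=\frac1{\sqrt{-t}}\bV\left(\frac x{\sqrt{-t}}\right),\qquad
v_r(x,t)=r\,v(z+rx,T+r^2t),
\]
with $z=0$ in the case of Theorem \ref{thG}. Each $v_r$ solves (NS) for
$-T/r^2<t<0$.

\begin{lemma}\label{liou}
If $v_r\to u$ in $L^2_{loc}(\R^3\times(-\infty,0))$ as $r\to0$, then
$\bV=0$.
\end{lemma}

\noindent{\bf Proof} The weak form of (NS) passes to the limit, and $u$
is continuous in time with values in $L^p$. So $u$ is an $L^p$ solution
on $(-\infty,0)$. By (L2), $\bV=u(\cdot,-1)$ and
$P=\mathcal R_i\mathcal R_j(\bV_i\bV_j)$ are smooth and bounded. Put
\[
W=\bV+\tfrac12y,\qquad\bO=\curl\bV,\qquad
\Pi=P+\tfrac12|\bV|^2+\tfrac12y\cdot\bV .
\]
At $t=-1$ the equation for $u$ is
$\frac12\bV+(W\cdot\nabla)\bV+\nabla P=\Delta\bV$, that is,
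\[
\nabla\Pi=W\times\bO-\curl\bO .
\]
Its divergence is $\Delta\Pi=|\bO|^2-W\cdot\curl\bO$, and its product
with $W$ is $W\cdot\nabla\Pi=-W\cdot\curl\bO$. Thus
\[
L\Pi=|\bO|^2,\qquad\mbox{where }L=\Delta-W\cdot\nabla .
\]
Since $\bV$ is bounded, $L|y|^2=6-2\bV\cdot y-|y|^2$ is negative outside
some closed ball $B$. Since $\Pi$ grows at most linearly,
$\Pi-\varepsilon|y|^2$ attains its maximum for each $\varepsilon>0$. It
does so in $B$, because $L(\Pi-\varepsilon|y|^2)>0$ elsewhere. Letting
$\varepsilon\to0$, we get $\Pi\le\max_B\Pi$ on $\R^3$. By the strong
maximum principle $\Pi$ is constant, so $\bO=0$. Then $\bV$ is harmonic
and lies in $L^p$, so $\bV=0$. $\square$

\medskip
\noindent{\bf Proof of Theorem \ref{thG}} By (\ref{hypG}),
$v_r(t)\to u(t)$ in $L^p$, locally uniformly in $t<0$. Lemma \ref{liou}
gives $\bV=0$. Then (\ref{hypG}) provides $t<T$ such that
$S^{\frac{p-3}{2p}}\|v(t)\|_{L^p}\le\eta$ with $S=2(T-t)$. By (L1) and
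uniqueness, $v$ continues beyond $T$. $\square$

\medskip
For Theorem \ref{thL} we need two more lemmas. The first one makes up
for the fact that $v$ may have infinite energy. Moving the initial time
forward, we assume from now on that $v(0)$ is bounded.

\begin{lemma}\label{split}
We have $v=a+w$, where $a$ is a bounded $L^p$ solution on $[0,T]$ and
$w\in L^\infty(0,T;L^2(\R^3))\cap L^2(0,T;H^1(\R^3))$.
\end{lemma}

\noindent{\bf Proof} By density there is a divergence free
$b\in C_0^\infty(\R^3)$ with
$T^{\frac{p-3}{2p}}\|v(0)-b\|_{L^p}\le\eta$. Let $a$ be the solution on
$[0,T]$ with datum $v(0)-b$. It is bounded by (L2). The difference
$w=v-a$ solves
\[
w_t-\Delta w=-\mathbb P\,\partial_j(v_jw+w_ja),\qquad w(0)=b .
\]
This is a linear equation for $w$, with coefficients bounded on $[0,T']$
for each $T'<T$. As $\|K(t)\|_{L^1}\le Ct^{-1/2}$, Picard iteration
solves its integral form uniquely, both in $C([0,T'];L^p)$ and in
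$C([0,T'];L^2\cap L^p)$. Hence $w\in C([0,T'];L^2)$. The right side then
lies in $L^2(0,T';H^{-1})$, so the energy equality for the heat equation
applies:
\[
\frac12\frac d{dt}\|w\|_{L^2}^2+\|\nabla w\|_{L^2}^2
=\int a\cdot(w\cdot\nabla)w\,dx
\le\frac12\|\nabla w\|_{L^2}^2+\frac12\|a\|_{L^\infty}^2\|w\|_{L^2}^2 .
\]
Gronwall's lemma gives bounds independent of $T'$. $\square$

\medskip
Given a center $(x_0,t_0)$ and a radius $r$ with $r^2<t_0\le T$, write
$B_r=B(x_0,r)$, $I_r=(t_0-r^2,t_0)$ and $Q_r=B_r\times I_r$. Let
$(\pi)_r(t)$ be the mean of $\pi(\cdot,t)$ over $B_r$. We use the scale
invariant quantities
\begin{gather*}
A(r)=\frac1r\sup_{t\in I_r}\int_{B_r}|v|^2dx,\qquad
Y(r)=A(r)+\frac1r\iint_{Q_r}|\nabla v|^2dxdt,\\
D(r)=\frac1r\,\|\pi-(\pi)_r\|_{L^{4/3}(I_r;L^2(B_r))}.
\end{gather*}
We also recall the Ladyzhenskaya inequality, valid on $\R^3$ and on the
unit ball:
\begin{equation}\label{lady}
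\big\||f|^2\big\|_{L^2}^{4/3}\le C\|f\|_{L^2}^{2/3}\|f\|_{H^1}^2 .
\end{equation}
All three quantities are finite, even for $t_0=T$. For $A$ and $Y$ this
follows from Lemma \ref{split} and (L2). For $D$, note that the pressure
of $a$ is bounded on $Q_r$, and that
$v\otimes v-a\otimes a\in L^{4/3}(0,T;L^2(\R^3))$ by (\ref{lady}).

\begin{lemma}\label{decay}
There is an absolute constant $\theta\in(0,\frac12)$ such that
$F=Y+\theta^{5/2}D$ satisfies, for every center and radius,
\[
A(r)\le\theta^{12}\quad\Longrightarrow\quad
F(\theta r)\le\theta^{5/4}F(r).
\]
\end{lemma}

\noindent{\bf Proof} By translation and scaling we take the center to be
$(0,0)$ and $r=1$. The constants below are absolute, and do not depend
on $\theta\in(0,\frac12)$. By (\ref{lady}),
\begin{equation}\label{sq}
\big\||v|^2\big\|_{L^{4/3}(I_1;L^2(B_1))}\le CY(1).
\end{equation}
Fix a smooth $\chi\ge0$, compactly supported in $B_1\times(-1,0]$ and
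equal to $1$ on $Q_{1/2}$. Put
\[
\phi(x,t)=\theta^2\chi(x,t)\,(\theta^2-t)^{-3/2}
\exp\Big(-\frac{|x|^2}{4(\theta^2-t)}\Big).
\]
Then $\phi\ge C^{-1}\theta^{-1}$ on $Q_\theta$, and
$|\nabla\phi|\le C\theta^{-2}$. Also $|\phi_t+\Delta\phi|\le C\theta^2$,
because this expression vanishes on $Q_{1/2}$. Multiplying (NS) by
$2\phi v$ and integrating, we have for $-1<t<0$
\begin{align*}
&\int|v|^2\phi\,(x,t)\,dx+2\int_{-1}^t\!\int|\nabla v|^2\phi\\
&\qquad=\int_{-1}^t\!\int\Big[|v|^2(\phi_t+\Delta\phi)
+\big(|v|^2+2\pi-2(\pi)_1\big)\,v\cdot\nabla\phi\Big].
\end{align*}
The Cauchy-Schwarz inequality in $x$ and (\ref{sq}) now give
\begin{equation}\label{Yest}
Y(\theta)\le C\theta^2Y(1)+C\theta^{-2}A(1)^{1/2}\big(Y(1)+D(1)\big).
\end{equation}

At each time write $\pi-(\pi)_1=g+h$, where
$g=\mathcal R_i\mathcal R_j(\mathbf 1_{B_1}v_iv_j)$. By Plancherel's
theorem $\|g\|_{L^2}\le C\||v|^2\|_{L^2(B_1)}$. The function $h$ is
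harmonic in $B_1$, so $|\nabla h|\le C\|h\|_{L^2(B_1)}$ on $B_{1/2}$.
Since the mean is the best constant approximation in $L^2$,
\begin{align*}
\|\pi-(\pi)_\theta\|_{L^2(B_\theta)}
&\le\|g\|_{L^2}+\|h-h(0)\|_{L^2(B_\theta)}\\
&\le C\big\||v|^2\big\|_{L^2(B_1)}
+C\theta^{5/2}\|\pi-(\pi)_1\|_{L^2(B_1)} .
\end{align*}
Taking the $L^{4/3}$ norm in time and using (\ref{sq}), we get
\begin{equation}\label{Dest}
D(\theta)\le C\theta^{-1}Y(1)+C\theta^{3/2}D(1).
\end{equation}
Together (\ref{Yest}) and (\ref{Dest}) yield
\[
F(\theta)\le C_0\big(\theta^{3/2}+\theta^{-9/2}A(1)^{1/2}\big)F(1).
\]
If $A(1)\le\theta^{12}$, the right side is at most
$2C_0\theta^{3/2}F(1)$. We fix $\theta$ with $2C_0\theta^{1/4}\le1$.
$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{thL}} With $r=\sqrt{T-t}$, condition
(\ref{hypL}) says that $v_r-u\to0$ in $L^\infty(-1,0;L^q(B(0,R)))$.
Since
\[
(v_r-u)(x,t)=N^{-1}(v_{Nr}-u)(x/N,t/N^2),
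\]
the same holds in $L^\infty(-N^2,0;L^q(B(0,NR)))$ for every fixed $N$.
As $q\ge2$, Lemma \ref{liou} gives $\bV=0$. Taking $N\ge\max(1,1/R)$, we
then find that at the center $(z,T)$
\[
A(r)=\sup_{-1<t<0}\|v_r(t)\|_{L^2(B(0,1))}^2\to0
\qquad\mbox{as }r\to0 .
\]

Lemma \ref{decay} therefore applies at $(z,T)$ for all $r$ up to some
$r_0>0$, and $F(\theta^kr_0)\to0$ as $k\to\infty$. Choose $\rho\le1$
with $F(2\rho)\le\theta^{12}/2$ at this center, and put $t_1=T-\rho^2$
and $G=B(z,\rho)\times(t_1,T)$. A cylinder of radius $\rho$ centered in
$G$ lies inside the cylinder of radius $2\rho$ centered at $(z,T)$.
Hence $F(\rho)\le\theta^{12}$ at every center in $G$. Since $A\le F$,
Lemma \ref{decay} and induction give
$F(\theta^k\rho)\le\theta^{12+5k/4}$ at these centers for all $k\ge0$.
It follows that
\begin{equation}\label{morrey}
\int_{B(x,r)}|v(y,s)|^2dy\le C(r^{9/4}+r^3)\qquad
\mbox{for all }(x,s)\in G,\ r>0,
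\end{equation}
where the range $r>\rho$ is covered by Lemma \ref{split}. Here and below
$C$ may depend on $v$ and $\rho$.

For $(x,s)\in G$, $0<\tau\le1$ and $m=4,5,6$, Fubini's theorem and
(\ref{morrey}) give
\begin{equation}\label{pot}
\int_{\R^3}\frac{|v(y,s)|^2\,dy}{(|x-y|+\sqrt\tau\,)^m}
\le C\int_0^\infty\frac{r^{9/4}+r^3}{(r+\sqrt\tau\,)^{m+1}}\,dr
\le C\tau^{\frac98-\frac m2}.
\end{equation}
Let $J(x,t)$ be the integral term in (L3), started at $t_1$. Take
$(x,t),(x',t')\in G$ with $t\le t'$, and put $d=|x-x'|+\sqrt{t'-t}$. For
the times $s>t-d^2$ we estimate $J(x,t)$ and $J(x',t')$ separately, by
(\ref{pot}) with $m=4$. For the times $s<t-d^2$ we apply the mean value
theorem on the segment joining the two points, and use (\ref{pot}) with
$m=5,6$. This gives
\begin{align*}
|J(x,t)-J(x',t')|&\le C\int_0^{2d^2}\tau^{-7/8}\,\mathrm d\tau
+C\int_{d^2}^\infty\big(d\cdot\tau^{-11/8}+d^2\tau^{-15/8}\big)
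\,\mathrm d\tau\\
&\le Cd^{1/4}.
\end{align*}
The remaining term $e^{(t-t_1)\Delta}v(t_1)$ is smooth for all $t>t_1$.
Hence $v$ is uniformly H\"older continuous on
$B(z,\rho)\times(T-\rho^2/2,T)$, with exponent $1/4$ in space and $1/8$
in time. $\square$

\end{document}
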